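\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{para}[lem]{}
\newtheorem{disc}[lem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Completeness from Ext-vanishing, by noetherian induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frankild and Sather-Wagstaff showed that a finitely generated module $M$ over a commutative noetherian ring $R$ is complete with respect to an ideal in the Jacobson radical exactly when $\ext^i_R(\comp{R},M)=0$ for $1\leq i\leq\dim_R(M)$. We give a short proof based on noetherian induction and Nakayama's lemma. It uses no derived categories, no Koszul complexes, and no bound on the projective dimension of flat modules.
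\end{abstract}

\maketitle

\section*{Introduction}

Work of Jensen~\cite[(8.1)]{jensen:lnm} and of Buchweitz and Flenner~\cite[(2.3)]{bf} shows that a complete module over a noetherian local ring has no higher extensions with a flat module in the first variable. Frankild and Sather-Wagstaff~\cite{fs} found a strong converse: for finitely generated modules, it is enough to test against the completion of the ring. Their main theorem is the equivalence of the first three conditions below. The fourth was added, for local rings, by Frankild, Sather-Wagstaff, and Wiegand~\cite[(2.5)]{fsw}. Our proof is completed in~\ref{proofA}.

\begin{intthm}\label{thma}
Fix a commutative noetherian ring $R$ and an ideal $\fa$ contained in its Jacobson radical, and write $\comp{R}$ for the $\fa$-adic completion. For every finitely generated $R$-module $M$, these statements are equivalent.
\begin{enumerate}[\quad\rm(i)]
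\item\label{a1} $M$ is $\fa$-adically complete.
\item\label{a2} $\ext^i_R(\comp{R},M)=0$ whenever $i\geq 1$.
\item\label{a3} $\ext^i_R(\comp{R},M)=0$ whenever $1\leq i\leq\dim_R(M)$.
\item\label{a4} $\ext^i_R(\comp{R},M)$ is finitely generated over $R$ whenever $1\leq i\leq\dim_R(M)$.
\end{enumerate}
\end{intthm}

The ring need not be local, and $\dim_R(M)$ may be infinite.

The argument in~\cite{fs} runs through derived local homology and cohomology. For local rings, \cite{fsw} replaces these with Koszul complexes and injective resolutions, and treats a wider class of flat homomorphisms. Anderson and Sather-Wagstaff~\cite[(3.2)]{as} simplify part of that argument and weaken~\eqref{a4} further: they apply Nakayama's lemma to the highest nonzero Ext-module, and then appeal to~\cite{fsw} for the conclusion. All three proofs obtain the vanishing of $\ext^i_R(\comp{R},M)$ for $i>\dim_R(M)$ from a deep theorem of Raynaud and Gruson~\cite[II, (3.2.6)]{rg} and Jensen~\cite[Prop.~6]{jensen:vl}, which bounds the projective dimension of a flat module by the Krull dimension of the ring.

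Here we work with the first Ext-module instead of the highest one, so the degrees above $\dim_R(M)$ play no part in proving completeness. Section~\ref{sec1} shows that the single module $\ext^1_R(\comp{R}/R,M)$ is the obstruction to completeness. Section~\ref{sec2} shows that this obstruction vanishes, by passing from $M$ to $M/xM$ for a regular element $x\in\fa$. That step costs one degree of the hypothesis and lowers the dimension by at least one, which explains the range in~\eqref{a3}. Only textbook results are used.

\section{The cokernel of the completion map}\label{sec1}

\noindent\emph{From now on, $R$ and $\fa$ are as in Theorem~\ref{thma}, and all completions are $\fa$-adic.}

\begin{para}\label{basics}
For an $R$-module $N$, set $\comp{N}=\varprojlim N/\fa^nN$. The module $N$ is \emph{complete} if the natural map $\varepsilon_N\colon N\to\comp{N}$ is bijective; this is the case if a power of $\fa$ annihilates $N$. Recall from~\cite[Theorems 8.7, 8.8, 8.10]{mats} that $\comp{R}$ is flat over $R$ and that, for finitely generated $M$, the natural map $\comp{R}\otimes_RM\to\comp{M}$ is bijective and $\varepsilon_M$ is injective.

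Set $Q=\comp{R}/R$. Tensoring $0\to R\to\comp{R}\to Q\to 0$ with a finitely generated module $M$ gives $\tor_1^R(Q,M)\cong\ker(\varepsilon_M)=0$ and an exact sequence
\begin{equation}\label{seq}\tag{$\ast$}
0\to M\xra{\varepsilon_M}\comp{M}\to Q\otimes_RM\to 0.
\end{equation}
Thus $Q$ is flat, and the case $M=R/\fa^n$ shows that $Q/\fa^nQ=0$ for all $n$.
\end{para}

The first lemma and its proof are known. We follow Schenzel~\cite[Section~4]{schenzel}, who builds on~\cite{bf}; the module $Q$ also appears in this role in~\cite[(4.1)]{as}.

\begin{lem}\label{lem1}
For every $R$-module $N$ and every $i\geq 0$, one has $\ext^i_R(Q,\comp{N})=0$.
\end{lem}

\begin{proof}
Let $P$ be a free resolution of $Q$, and set $N_n=N/\fa^nN$. As $Q$ is flat, $P/\fa^nP$ is an $R/\fa^n$-free resolution of $Q/\fa^nQ=0$, so it is split exact. Hence $\Hom_R(P,N_n)\cong\Hom_R(P/\fa^nP,N_n)$ is exact. It follows that every $\ext^i_R(Q,-)$ vanishes on $N_n$, and therefore on $\prod_nN_n$. The maps $\pi_n\colon N_{n+1}\to N_n$ are onto, so the rule $\delta((y_n))=(y_n-\pi_n(y_{n+1}))$ defines an exact sequence
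$$\textstyle 0\to\comp{N}\to\prod_nN_n\xra{\delta}\prod_nN_n\to 0.$$
Its long exact sequence in $\ext_R(Q,-)$ gives the claim.
\end{proof}

\begin{lem}\label{lem2}
A finitely generated $R$-module $M$ with $\ext^1_R(Q,M)=0$ is complete.
\end{lem}

\begin{proof}
Lemma~\ref{lem1} and~\eqref{seq} yield $\Hom_R(Q,Q\otimes_RM)\cong\ext^1_R(Q,M)=0$. In particular, the map $q\mapsto q\otimes m$ is zero for each $m\in M$. So $Q\otimes_RM=0$, and $\varepsilon_M$ is bijective by~\eqref{seq}.
\end{proof}

\section{Vanishing of the obstruction}\label{sec2}

The next proof removes torsion and then cuts by a regular element. This pattern is borrowed from a standard proof of Grothendieck's vanishing theorem for local cohomology; compare~\cite[(6.1.2)]{bs}.

\begin{prop}\label{prop1}
Let $M$ be a finitely generated $R$-module. If $\ext^i_R(Q,M)$ is finitely generated for $1\leq i\leq\dim_R(M)$, then $\ext^1_R(Q,M)=0$.
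\end{prop}

\begin{proof}
Write $E^i(-)=\ext^i_R(Q,-)$, and suppose that $M$ is a counterexample. Since $M$ is noetherian, we may replace it by a quotient and assume that no proper quotient of $M$ is a counterexample. Certainly $M\neq 0$.

The submodule $N=(0:_M\fa)$ is complete, so Lemma~\ref{lem1} gives $E^i(M)\cong E^i(M/N)$ for all $i$. As $\dim_R(M/N)\leq\dim_R(M)$, the module $M/N$ is also a counterexample, and hence $N=0$. Thus no associated prime of $M$ contains $\fa$, and prime avoidance provides an element $x\in\fa$ that is a nonzerodivisor on $M$.

The proper quotient $M/xM$ is nonzero by Nakayama's lemma, and $x$ lies in no minimal prime of $M$. Therefore
$$0\leq\dim_R(M/xM)\leq\dim_R(M)-1,$$
where $\infty-1=\infty$. From $0\to M\xra{x}M\to M/xM\to 0$ we get exact sequences
$$E^i(M)\xra{x}E^i(M)\to E^i(M/xM)\to E^{i+1}(M).$$
They show that $E^i(M/xM)$ is finitely generated for $1\leq i\leq\dim_R(M/xM)$. Since $M/xM$ is not a counterexample, we have $E^1(M/xM)=0$, and so $E^1(M)=xE^1(M)$. But $E^1(M)$ is finitely generated, because $\dim_R(M)\geq 1$. Nakayama's lemma now gives $E^1(M)=0$, a contradiction.
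\end{proof}

\begin{para}\label{proofA}
\emph{Proof of Theorem~\ref{thma}.}
For each $i\geq 1$, the sequence $0\to R\to\comp{R}\to Q\to 0$ induces an exact sequence
$$\ext^{i-1}_R(R,M)\to\ext^i_R(Q,M)\to\ext^i_R(\comp{R},M)\to 0$$
whose first term is $M$ or $0$. If $M$ is complete, the middle term vanishes by Lemma~\ref{lem1}; this proves \eqref{a1}$\implies$\eqref{a2}. The implications \eqref{a2}$\implies$\eqref{a3}$\implies$\eqref{a4} are clear. If~\eqref{a4} holds, the middle term is finitely generated for $1\leq i\leq\dim_R(M)$. Proposition~\ref{prop1} then gives $\ext^1_R(Q,M)=0$, and $M$ is complete by Lemma~\ref{lem2}. \qed
\end{para}

The same induction gives a second range of degrees to test, which is finite even when $\dim_R(M)$ is not.

\begin{disc}\label{gens}
Let $\mu(M)$ be the least number of elements of $\fa$ that generate it modulo $\ann_R(M)$. Theorem~\ref{thma} remains true with $\mu(M)$ in place of $\dim_R(M)$. For instance, if $\fa$ is principal, then $\ext^1_R(\comp{R},M)=0$ already forces $M$ to be complete.

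Indeed, the proof of Proposition~\ref{prop1} uses only two properties of dimension. The first is that it does not grow on passing to a quotient, which is clear for $\mu$. The second is that, when $M\neq 0$ and $(0:_M\fa)=0$, some $M$-regular element $x\in\fa$ lowers it by at least one, to a nonnegative value. To check this for $\mu$, let $a_1,\dots,a_r\in\fa$ generate $\fa$ modulo $\ann_R(M)$, with $r=\mu(M)$. Then $r\geq 1$, and no associated prime of $M$ contains $(a_1,\dots,a_r)$. By the coset form of prime avoidance~\cite[Theorem 124]{kap}, some element $x$ of $a_1+(a_2,\dots,a_r)$ lies outside all these primes. This $x$ is $M$-regular, and $a_2,\dots,a_r$ generate $\fa$ modulo $\ann_R(M/xM)$. Hence $0\leq\mu(M/xM)\leq r-1$.
\end{disc}

\end{document}
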